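\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{When the roots of polynomials with a linear recurrence\\ lie on their limit curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The roots of the polynomials $H_m(z)$ generated by $1/D(t,z)$ approach a curve $\CC$, and we ask when they lie on it. If $D=P(t)-zt$, then $H_m$ is the characteristic polynomial of a banded Toeplitz matrix. For each $\epsilon>0$ we find a $P$ such that $\CC$ is a real interval while $H_m$ has more than $m^{1-\epsilon}$ non-real roots for all large $m$. This disproves the assertion of Shapiro and \v{S}tampach that a real limiting spectrum forces real finite spectra. For $D=1+A(z)t+B(z)t^2+C(z)t^3$, with coefficients of any degree, we determine when the roots of every $H_m$ lie on $\CC$ and when they are real. This answers questions of Tran and Zumba and of Adams.
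\end{abstract}

\section{Introduction}

Let $A_1(z),\dots,A_n(z)$ be polynomials, $n\ge2$. The recurrence
\[
H_m(z)+A_1(z)H_{m-1}(z)+\dots+A_n(z)H_{m-n}(z)=0,\qquad m\ge1,
\]
with $H_0=1$ and $H_m=0$ for $m<0$, has the generating function
\[
\sum_{m=0}^\infty H_m(z)t^m=\frac1{D(t,z)},\qquad
D(t,z)=1+\sum_{k=1}^nA_k(z)t^k=\prod_{j=1}^n(1-u_j(z)t).
\]
We call the $u_j$ the characteristic roots, and those of largest modulus \emph{dominant}. Let $\CC$ be the set of $z$ at which at least two characteristic roots, counted with multiplicity, are dominant. Apart from degenerate cases, $\CC$ is the limit set of the roots of $H_m$ \cite{bkw}.

Usually the roots only approach $\CC$. Tran \cite{tran1,tran2} discovered that for $D=1+B(z)t+A(z)t^n$ they lie exactly on $\CC$, for all $m$ if $n\le4$ and for large $m$ in general. B\o gvad, Ndikubwayo and Shapiro \cite{bns} placed the roots on a fixed algebraic curve for all $m$ and all trinomials, and asked for other recurrences with this property. Most work has concerned the real line, where the basic question is whether $\CC\subset\R$ forces the $H_m$ to have only real roots. For families with real roots, see \cite{adams,ft1,ft2,ndi1,ndi2,tz1,tz2}, and \cite{bl} for an approach by total nonnegativity.

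The central case is $D=P(t)-zt$. Here $H_m(z)=\det(z-T_m(b))$, where $T_m(b)$ is the $m\times m$ Toeplitz matrix with symbol $b(t)=P(t)/t$, and $\CC$ is the limiting spectrum of Schmidt and Spitzer \cite{ss}. Shapiro and \v{S}tampach \cite[Theorem 1]{shst} stated that three properties of a Laurent polynomial $b$ are equivalent: (i) the limiting spectrum is real; (ii) $b$ is real on a Jordan curve; (iii) every $T_m(b)$ has real spectrum. The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) hold, but the proof of (ii)$\Rightarrow$(iii) was withdrawn and the statement became a conjecture; see \cite{gian}. De Bruijn and Hiltunen \cite{dbh2} report that counterexamples to (ii) as a criterion for (i) have been announced; we have not seen these examples. For equal upper and lower bandwidths they also deduce from (i) that $T_m(b)$ has real spectrum for large $m$, provided that the two roots which define $\CC$ are strictly separated in modulus from the others. We show that (i) does not imply (iii), even for large $m$.

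\begin{theorem}\label{main}
Let $D=P(t)-zt$, where $P$ is a real polynomial with $P(0)=1$.
\begin{enumerate}
\item[(a)] For each integer $\nu\ge2$ there are $P$ and $c>0$ such that $\CC$ is a real interval and $H_m$ has at least $c\,m^{1-1/\nu}$ non-real roots for all large $m$.
\item[(b)] For some $m$ and $n$ there is a non-empty open set of $P$ of degree $n$ such that $\CC$ is a real interval, exactly two characteristic roots are dominant at each point of $\CC$, and $H_m$ has a non-real root.
\end{enumerate}
\end{theorem}

There are no such examples of low degree, and the exponent in (a) cannot be raised to $1$.

\begin{theorem}\label{low}
Let $D=P(t)-zt^r$, where $P$ is real, $P(0)=1$ and $r\ge1$. Suppose that $\CC\subset\R$.
\begin{enumerate}
\item[(a)] If $n=\max(\deg P,r)\le4$, then every $H_m\not\equiv0$ has only real roots.
\item[(b)] If $r=1$, then all but $o(m)$ roots of $H_m$ are real.
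\end{enumerate}
\end{theorem}

We next allow coefficients of any degree in $z$. Then the answer to the basic question is negative already for $n=4$. Indeed, for $D=(1-t)^2(1-zt+t^2)$ we have $\CC=[-2,2]$ and $(2-z)H_m(z)=m+2-U_{m+1}(z/2)$, with $U_{m+1}$ the Chebyshev polynomial of the second kind, so $H_m$ has at most one real root. For $n=3$, that is, for four-term recurrences, we obtain a complete positive answer. Call $D$ \emph{trivial} if the $u_j$ are constant multiples of one algebraic function. In that case an $H_m\not\equiv0$ vanishes only at the common roots of the $A_k$.

\begin{theorem}\label{curve}
Let $D=1+A(z)t+B(z)t^2+C(z)t^3$ be non-trivial, with complex coefficients, and suppose that $\CC$ has no interior point. The following are equivalent.
\begin{enumerate}
\item[(a)] Some real algebraic curve contains all roots of $H_m$ for infinitely many $m$.
\item[(b)] All roots of every $H_m\not\equiv0$ lie on $\CC$.
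\item[(c)] At each point of $\CC$ the characteristic roots can be numbered so that
\begin{equation}\label{iso}
|u_1|=|u_2|\ge|u_3|\qquad\text{and}\qquad|u_1-u_3|=|u_2-u_3|.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{real}
Let $D=1+A(z)t+B(z)t^2+C(z)t^3$ be non-trivial, with real coefficients. Let $I$ be the set of real $x$ at which a non-real characteristic root $\rho e^{i\theta(x)}$, $0<\theta(x)<\pi$, is dominant. Then
\begin{equation}\label{mass}
\frac1\pi\int_I|\theta'(x)|\,dx+\sum_{x\in\R}\min\Big(\ord_xA,\frac{\ord_xB}2,\frac{\ord_xC}3\Big)
\le\max\Big(\deg A,\frac{\deg B}2,\frac{\deg C}3\Big),
\end{equation}
and the following are equivalent.
\begin{enumerate}
\item[(a)] Every $H_m\not\equiv0$ has only real roots.
\item[(b)] The same holds for all large $m$.
\item[(c)] $\CC\subset\R$.
\item[(d)] Equality holds in \eqref{mass}.
\end{enumerate}
\end{theorem}

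Tran and Zumba \cite[Problem 22]{tz2} asked for such a characterization when $A$, $B$, $C$ are linear, and Adams \cite[Section 6]{adams} asked for it in general. The papers \cite{adams,tz1,tz2} settle particular linear families, and \cite{ndi1} treats $C=0$.

As a first example, \eqref{iso} is automatic when one of $A$, $B$, $C$ is zero, which gives the trinomials of degree at most three. As a second, take $D=1-zt+t^2-qzt^3$ with $0<q\le1/9$, from the family in \cite{adams}. For $0<\theta<\pi$ let $\rho^2$ be the larger root of $X^2-(1+q-4q\cos^2\theta)X+q$. The numbers $\rho e^{\pm i\theta}$ and $2q\rho\cos\theta/(\rho^2-q)$ are the characteristic roots at a real point, and the first two are dominant because $\rho^2\ge\sqrt q\ge3q$. Every angle occurs, so (d) holds and all $H_m$ have only real roots.

For Theorem \ref{main} we start from a transcendental symbol for which all characteristic roots have the same modulus along an interval. We deform it so that three conjugate pairs stay nearly equal in modulus around one point, and then approximate it by Laurent polynomials. One pair keeps $\CC$ real, while the other two together outweigh it in $H_m$. The construction gives no explicit value for the degree of $P$. For Theorems \ref{low}--\ref{real} we use the maximum principle in place of the sign counting of \cite{tran2}: after division by its dominant term, the polynomial under study has boundary values in a cardioid with cusp at $0$. This works for every $m$.

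\section{Proof of Theorem \ref{main}}

By a \emph{symbol} we mean a function $f$ which is meromorphic near a disk $|t|\le R$, is real on the real axis, and has a simple pole at $0$ and no other pole. Its polynomials $H_m$ are generated by $1/(tf(t)-zt)$. They have degree $m$ and depend continuously on $f$. Dividing $P$ by $P(0)$ only rescales $z$, so we ignore the normalization $P(0)=1$.

An \emph{arch} of $f$ is a continuous map $\tau$ from an interval $[\alpha,\beta]$ to $\{|t|<R\}$ such that
\[
f(\tau(x))=x,\qquad\tau(\alpha)<0<\tau(\beta),\qquad\Im\tau>0\ \text{ on }(\alpha,\beta),
\]
and such that, for all but finitely many $x$, the only solutions of $f(t)=x$ with $|t|\le|\tau(x)|$ are $\tau(x)$ and $\overline{\tau(x)}$. We call the other values of $x$ \emph{exceptional}. The first lemma is a variant of a criterion in \cite{dbh1}, where exceptional values are excluded.

\begin{lemma}\label{arch}
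If $P$ is a polynomial and the symbol $b=P(t)/t$ has an arch on $[\alpha,\beta]$, then $\CC=[\alpha,\beta]$.
\end{lemma}

\begin{proof}
The characteristic roots are the reciprocals of the solutions $t_j(z)$ of $b(t)=z$. By continuity, $\tau(x)$ and $\overline{\tau(x)}$ are solutions of least modulus for every $x\in[\alpha,\beta]$. As $\CC$ is closed, $[\alpha,\beta]\subset\CC$.

The arch and its conjugate form a Jordan curve $\gamma$ around $0$, which $b$ maps into $[\alpha,\beta]$. By the argument principle, for $z\notin[\alpha,\beta]$ there is exactly one solution $t_1(z)$ inside $\gamma$, and it is holomorphic in $z$. No point $t_0$ inside $\gamma$ has $b(t_0)=x\in[\alpha,\beta]$. Otherwise a non-real value taken inside $\gamma$ close to $\tau(x)$ would be taken again close to $t_0$. Hence, as $z\to x\in[\alpha,\beta]$, the limit points of $t_1(z)$ lie on $\gamma$, and so they equal $\tau(x)$ or $\overline{\tau(x)}$.

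The function $\max_{j\ge2}|t_1/t_j|$ is subharmonic off $[\alpha,\beta]$. Its upper limit at each point of $[\alpha,\beta]$ is at most $1$, and it tends to $0$ at infinity. It is therefore less than $1$ off $[\alpha,\beta]$.
\end{proof}

The next lemma frees us from the requirement that $tf(t)$ be a polynomial.

\begin{lemma}\label{approx}
Let $f$ be a symbol with an arch on $[\alpha,\beta]$, let $x_0\in[\alpha,\beta]$, and let $M_0\ge1$. There are real polynomials $P_k$ converging to $tf(t)$ uniformly on $|t|\le R$ such that each $b_k=P_k/t$ has an arch, and $b_k-f$ vanishes to order at least $M_0$ at every solution of $f(t)=x_0$ in $|t|\le R$.
\end{lemma}

\begin{proof}
Let $E$ consist of $\alpha$, $\beta$, $x_0$, the exceptional values, and the critical values in $[\alpha,\beta]$ of $f$ on $|t|\le R$. Let $Z=\{|t|\le R:f(t)\in E\}$. Both sets are finite. Near $a\in Z$ we can write $f=e+\chi^l$, where $e=f(a)$ and $\chi$ is a local coordinate vanishing at $a$. On each side of $e$, the solutions of $f(t)=x$ near $Z$ are thus analytic functions of a fractional power of $|x-e|$, and so are their moduli. Hence there are $N$ and a small $d>0$ such that
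\begin{equation}\label{gap}
\Im\tau(x)\ge|x-e|^N\qquad\text{and}\qquad|t|-|\tau(x)|\ge|x-e|^N
\end{equation}
whenever $e\in E$, $x\in[\alpha,\beta]$, $0<|x-e|\le d$, and $t\ne\tau(x),\overline{\tau(x)}$ is such a solution.

Choose $M\ge M_0$ with $M\ge(N+1)l$ for all the multiplicities $l$, and put $W(t)=\prod_{a\in Z}(t-a)^M$. Hermite interpolation gives $tf=L+Wg$, where $L$ is a real polynomial and $g$ is real and holomorphic near $|t|\le R$. Let $P_k=L+Wg_k$, where $g_k$ is the $k$-th Taylor polynomial of $g$. On a fixed neighborhood of $a\in Z$,
\[
b_k=e+\chi^l(1+\chi^{M-l}\omega_k),
\]
where the $\omega_k$ are holomorphic and tend to $0$ uniformly. The solutions of $f=x$ near $a$ are given by $\chi=\xi$, where $\xi^l=x-e$. Those of $b_k=x$ are given by $\chi(1+\chi^{M-l}\omega_k)^{1/l}=\xi$, that is, by $\chi=\xi+o(1)\xi^{M-l+1}$ as $k\to\infty$.

So for large $k$ and $|x-e|\le d$, each solution moves by at most $|x-e|^N/3$. By uniform convergence, no further solution appears in $|t|\le R$. By \eqref{gap}, for $x\ne e$ the displaced point $\tau_k(x)$ lies in the upper half-plane, and it and its conjugate are the only solutions of least modulus. Also $\tau_k(e)=\tau(e)$.

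On the compact set of $x\in[\alpha,\beta]$ with $\dist(x,E)\ge d$, the solution $\tau(x)$ is simple, non-real, and uniformly separated in modulus from all solutions but its conjugate. It therefore persists for large $k$ with the same properties. The pieces agree where $\dist(x,E)=d$, and they form an arch of $b_k$.
\end{proof}

We now construct the symbol. For $s\ne-1$ let
\[
\phi(s)=s\exp\Big(-10\,\frac{1-s}{1+s}\Big),\qquad f_0(s)=\phi(s)+\frac1{\phi(s)}.
\]
Then $\phi(1/s)=1/\phi(s)$, and
\begin{equation}\label{mod}
|\phi(s)|=|s|\exp\Big(-10\,\frac{1-|s|^2}{|1+s|^2}\Big),
\end{equation}
so $|\phi(s)|-1$ has the sign of $|s|-1$. Let $\Theta:\R\to(-\pi,\pi)$ be the inverse of the function $\theta+10\tan(\theta/2)$. It is odd, increasing and real analytic, and
\begin{equation}\label{circle}
\phi(e^{i\Theta(\psi)})=e^{i\psi},\qquad\Theta'=\frac1{6+5\tan^2(\Theta/2)}.
\end{equation}
It follows that for $0\le\psi\le\pi$ the solutions of $f_0(s)=2\cos\psi$ are the points
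\begin{equation}\label{sols}
e^{\pm i\Theta(\psi+2\pi j)},\qquad j\in\mathbb Z.
\end{equation}
We put $\sigma(2\cos\psi)=e^{i\Theta(\psi)}$ for $0\le\psi\le\pi$, and $\theta_*=\Theta(\pi)$. To continue $\sigma$ to the negative axis we use the monotonicity of $|\phi|$ on circles, a device also employed in \cite{ft2}.

\begin{lemma}\label{sigma}
The map $\sigma$ extends continuously to an interval $[\alpha,2]$, $\alpha<-2$, with $f_0(\sigma(x))=x$, $\sigma(\alpha)<0$, and $\Im\sigma>0$ on $(\alpha,2)$. If $\alpha\le x<-2$, then $|\sigma(x)|<1$, and every solution $s\ne\sigma(x),\overline{\sigma(x)}$ of $f_0(s)=x$ satisfies $|s/\sigma(x)|>1$. These ratios stay away from $1$ for $x$ in a compact subset of $[\alpha,-2)$.
\end{lemma}

\begin{proof}
The function $\Lambda=s\phi'/\phi=1+20s/(1+s)^2$ has positive imaginary part in the open upper half of the unit disk. On $(-1,1)$ it has one zero $-r_0<0$, which is simple. Thus $\phi(r)$ increases from $0$ to $1$ on $(0,1)$, while $|\phi(-r)|$ attains its maximum $y_0<1$ only at $r_0$. Put $\alpha=-y_0-1/y_0$.

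Let $y_0\le y<1$ and $\phi(r_y)=y$, $0<r_y<1$. By \eqref{mod}, $|\phi(re^{i\theta})|$ decreases strictly in $\theta\in[0,\pi]$ when $r<1$. Hence the set $|\phi|=y$ in the closed upper half-plane is a curve with exactly one point of each modulus $r\in[r_y,1)$. It meets the negative axis only if $y=y_0$, at $-r_0$. As $r\to1$ it tends to $-1$. Let $\log\phi=\log s-10(1-s)/(1+s)$ with $0\le\arg s\le\pi$, and $\Psi=\Im\log\phi$. Along the curve $\Lambda\,d\log s=i\,d\Psi$, so
\[
d\log r=\frac{\Im\Lambda}{|\Lambda|^2}\,d\Psi .
\]
Thus $\Psi$ increases strictly with $r$. It starts at $0$, and it tends to infinity because $|\log\phi|\to\infty$ at $-1$.

For odd $k>0$ there is therefore a unique point $s_k(y)$ of the closed upper half-disk with $\log\phi=\log y+ik\pi$, and $|s_1|<|s_3|<\dots<1$. Existence and uniqueness also hold for $y=1$, by \eqref{circle}. Since $|\log\phi|\to\infty$ at $0$ and $-1$, uniqueness implies that $s_k$ is continuous on $[y_0,1]$. We have $s_1(y_0)=-r_0$ and $s_1(1)=e^{i\theta_*}$. The solutions of $f_0=-y-1/y$ are the $s_k(y)$, their conjugates, and the reciprocals of these. The lemma follows with $\sigma(-y-1/y)=s_1(y)$.
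\end{proof}

All the points \eqref{sols} have the same modulus. We separate them by a change of variable. Fix $\psi_0\in(0,\pi)$, to be specified below, and put
\[
x_0=2\cos\psi_0,\qquad\psi_j=\psi_0+2\pi j,\qquad\theta_j=\Theta(\psi_j)\qquad(j=-1,0,1).
\]
For $0\le\delta\le1$ let
\[
\eta(\theta)=(\cos\theta_*-\cos\theta)\Big(\delta+\prod_{j=-1}^1(\cos\theta-\cos\theta_j)^{2\nu}\Big).
\]
Let $h$ be the real polynomial with $\Re h(e^{i\theta})=\eta(\theta)$, and define
\[
G(s)=se^{\epsilon h(s)},\qquad f=f_0\circ G^{-1},\qquad\tau=G\circ\sigma .
\]
For small $\epsilon>0$ the map $G$ is injective on $|s|<3$ and its image contains $|t|\le2$. It preserves the upper half-plane and the signs of real numbers. Since $|G(-1)|=e^{\epsilon\eta(\pi)}>1$, the function $f$ is a symbol on a disk of radius $R>1$, where $R$ depends on $\epsilon$ but not on $\delta$.

\begin{lemma}\label{deform}
For all small $\epsilon>0$ and all $\delta\in[0,1]$, the map $\tau$ is an arch of $f$ and $|\tau|\le1$. If $\delta>0$, there is no exceptional value. If $\delta=0$, the only one is $x_0$, and the solutions of $f(t)=x_0$ in $|t|\le1$ are the six points $G(e^{\pm i\theta_j})$. These are simple and have modulus $1$.
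\end{lemma}

\begin{proof}
Write $\sigma=\sigma(x)$, and let $s\ne\sigma,\bar\sigma$ be a solution of $f_0(s)=x$ with $|s|<3$. We compare $G(s)$ with $G(\sigma)$ by means of
\[
\log|G(s)|=\log|s|+\epsilon\Re h(s).
\]

Suppose first that $-2\le x\le2$. Then $|\sigma|=1$ and $0\le\arg\sigma\le\theta_*$, so $\Re h(\sigma)\le0$. By \eqref{sols}, $s=e^{i\theta}$ with $\theta_*<|\theta|<\pi$. Hence $\Re h(s)>0$, unless $\delta=0$, $x=x_0$ and $\theta=\pm\theta_{\pm1}$. This proves all the claims for such $x$. The six solutions are simple because $\sin\psi_0\ne0$.

Next let $x=-y-1/y$, where $y<1$ is close to $1$. By \eqref{circle},
\[
\log\sigma=i\theta_*+\Theta'(\pi)\log y+O((1-y)^2).
\]
Since $\eta(\theta_*)=0$, we have $\Re h=O(1-y)$ at $\sigma$ and at $1/\sigma$. So $|G(\sigma)|<1<|G(1/\sigma)|=|G(1/\bar\sigma)|$ for small $\epsilon$. The function $\phi$ is injective near $e^{\pm i\theta_*}$. As $y\to1$, the remaining solutions $s$ therefore approach the compact set
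\[
\{-1\}\cup\{e^{\pm i\Theta(k\pi)}:k=3,5,7,\dots\},
\]
on which $\Re h$ has a positive lower bound independent of $\delta$. Hence there is $y_1<1$, independent of $\epsilon$ and $\delta$, such that $\Re h(s)>\Re h(\sigma)$ for these solutions when $y_1\le y<1$. As $|s|>|\sigma|$, we obtain $|G(s)|>|G(\sigma)|$.

Finally, for $y_0\le y\le y_1$, Lemma \ref{sigma} bounds $|\sigma|$ and $|\sigma/s|$ by a constant less than $1$. Since $h$ is bounded on $|s|\le3$, the inequalities $|G(\sigma)|<1$ and $|G(\sigma)|<|G(s)|$ hold for small $\epsilon$.
\end{proof}

Take $\delta=0$ for now. Near $x_0$ the function $f$ has the inverse branches
\[
t_j(2\cos\psi)=G(e^{i\Theta(\psi+2\pi j)}),\qquad j=-1,0,1,
\]
and their conjugates $\overline{t_j(\bar z)}$. Since $\eta$ vanishes to order $2\nu$ at $\theta_j$, we have, for real $x$,
\begin{equation}\label{branch}
\log|t_j(x)|=O(|x-x_0|^{2\nu}),\qquad
\frac{t_j'(x_0)}{t_j(x_0)}=-i\lambda_j,\qquad
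\lambda_j=\frac{\Theta'(\psi_j)(1+\epsilon\kappa(\theta_j))}{2\sin\psi_0},
\end{equation}
where $\kappa(\theta)$ is the derivative of $\Im h(e^{i\theta})$.

\begin{lemma}\label{trig}
We can choose $\psi_0$, and then an arbitrarily small $\epsilon>0$, so that for all real $\varphi_{-1},\varphi_0,\varphi_1$ the function
\begin{equation}\label{cos}
\sum_{j=-1}^1\lambda_j\cos(\lambda_j\zeta+\varphi_j)
\end{equation}
is not identically zero and has a non-real zero.
\end{lemma}

\begin{proof}
The function $\Theta'$ is positive and integrable. Taking Fourier transforms shows that its translates are linearly independent. As $\Theta'$ is analytic, the three numbers $\Theta'(\psi_j)$ are linearly independent over $\mathbb Q$ for all but countably many $\psi_0$. Fix such a $\psi_0$. An integer combination of the $\lambda_j$ is an affine function of $\epsilon$, so the $\lambda_j$ are also independent for all but countably many $\epsilon$.

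We have $10|\tan(\theta_j/2)|\le|\psi_j|<3\pi<10$ and $|\psi_0|<|\psi_{\pm1}|$. So \eqref{circle} gives $1/11<\Theta'(\psi_{\pm1})<\Theta'(\psi_0)\le1/6$. For small $\epsilon$ it follows that
\[
0<\lambda_{\pm1}<\lambda_0<\lambda_1+\lambda_{-1}.
\]
By Kronecker's theorem, real translates of \eqref{cos} converge locally uniformly to
\[
\lambda_0\cos\lambda_0\zeta-\lambda_1\cos\lambda_1\zeta-\lambda_{-1}\cos\lambda_{-1}\zeta .
\]
This function is real on the imaginary axis, is negative at $0$, and tends to $+\infty$ as $\zeta\to i\infty$. It thus has a non-real zero, and by Hurwitz's theorem so does \eqref{cos}.
\end{proof}

We fix $\psi_0$ and $\epsilon$ as in Lemmas \ref{deform} and \ref{trig}, with $\epsilon$ so small that $1+\epsilon\kappa>0$ for every $\delta\in[0,1]$.

\begin{lemma}\label{count}
Let $\delta=0$, and let $b$ be a symbol on $|t|\le R$. Suppose that $b-f$ vanishes to order at least $2\nu+1$ at the six points $G(e^{\pm i\theta_j})$, and that $b(t)=x_0$ has no other solution in $|t|\le1$. Then, for some $c>0$ and all large $m$, the polynomial $H_m$ of $b$ has at least $c\,m^{1-1/\nu}$ non-real roots.
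\end{lemma}

\begin{proof}
The inverse branches of $b$ at these points, again denoted by $t_j$, satisfy \eqref{branch}. There is $R_1>1$ such that, for $z$ near $x_0$, they and their conjugate branches give all solutions of $b(t)=z$ in $|t|\le R_1$. The residue theorem, applied to $t^{-m-2}/(b(t)-z)$, yields
\[
H_m(z)=-\sum\frac{t'(z)}{t(z)}\,t(z)^{-m-1}+O(R_1^{-m}),
\]
where $t(z)$ runs over the six branches. Let $x$ be real with $|x-x_0|\le m^{-1/\nu}$, and let $\zeta$ lie in a compact set. By \eqref{branch},
\[
|t_j(x)|^{-m-1}=1+o(1),\qquad t_j(x+\zeta/m)^{-m-1}=t_j(x)^{-m-1}e^{i\lambda_j\zeta+o(1)}.
\]
Hence, uniformly in $x$ and $\zeta$,
\begin{equation}\label{local}
H_m(x+\zeta/m)=2\sum_{j=-1}^1\lambda_j\cos(\lambda_j\zeta+\varphi_j)+o(1),
\end{equation}
with real phases $\varphi_j$ which depend on $x$ and $m$.

We claim that there is $L$ such that, for $m\ge L$, the polynomial $H_m$ has a non-real root within $L/m$ of each such $x$. If not, choose a pair $(m,x)$ violating this for each $L=1,2,\dots$, and pass to a subsequence along which the phases converge modulo $2\pi$. By \eqref{local} and Hurwitz's theorem, we obtain a function \eqref{cos} without non-real zeros. This contradicts Lemma \ref{trig}. The lemma follows by applying the claim at points $x$ spaced $3L/m$ apart.
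\end{proof}

We can now prove part (a) of the theorem. Apply Lemma \ref{approx} to $f$, with $\delta=0$ and $M_0=2\nu+1$. For large $k$, the equation $b_k=x_0$ has only the six prescribed solutions in $|t|\le1$, by Hurwitz's theorem. For $P=P_k$, Lemma \ref{arch} shows that $\CC$ is a real interval, and Lemma \ref{count} provides the non-real roots.

For part (b), Lemma \ref{count} with $b=f$ gives an $m$ for which $H_m$ has a non-real root. This property persists for all nearby symbols. Fix $\delta>0$ so small that it holds for the corresponding $f$. The arch $\tau$ now has no exceptional value. Since $f_0'=\phi'(1-\phi^{-2})$, the critical points of $f$ on the arch are $\tau(\alpha)$, $\tau(2)$ and $t_*=\tau(-2)$, and each is a simple zero of $f'$.

Let $b$ be a symbol with $tb$ uniformly close to $tf$. Away from these three points the arch persists, as in Lemma \ref{approx}. Near $\tau(\alpha)$ and $\tau(2)$ the symbol $b$ has real critical points, at which $b''$ has the same sign as $f''$ had. The arch therefore continues to these points.

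Near $t_*$ write $b=e+\xi^2$, where $e$ is the critical value and $t=\chi(\xi)$ is conformal. For $b=f$ we take $\phi=-e^{-i\omega}$ and $\xi=2\sin(\omega/2)$. Then $\chi(\xi)=G(e^{i\Theta(\pi-\omega)})$, and
\[
\frac{\chi'(0)}{\chi(0)}=-\Theta'(\pi)\big(\epsilon\eta'(\theta_*)+i(1+\epsilon\kappa(\theta_*))\big),\qquad\eta'(\theta_*)>0 .
\]
So $\Re(\xi\chi'(0)/\chi(0))<0$ for $\xi\ne0$ in the closed fourth quadrant. It follows that $|\chi(\xi)|<|\chi(-\xi)|$ for such $\xi$ in a fixed small disk and for all $b$ close to $f$. The arch of $f$ runs along the two sides of this quadrant. If $\Im e>0$, then for real $x$ near $-2$ one value of $\xi=\sqrt{x-e}$ lies in the open fourth quadrant. It gives the smaller of the two solutions near $t_*$, and it joins the two remaining pieces of the arch.

Thus every $b$ close to $f$ with $\Im e>0$ has an arch, along which exactly two solutions, counted with multiplicity, have least modulus. For $b=f+at$ with small $a>0$ we have $e=-2+at_*+O(a^2)$, so $\Im e>0$. Take a Taylor polynomial of $t(f+at)$ of high degree $n$. By Lemma \ref{arch}, all real polynomials of degree $n$ near it have the properties in (b). This completes the proof of Theorem \ref{main}.

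\section{Proofs of Theorems \ref{low}, \ref{curve} and \ref{real}}

The three proofs use the filled cardioid
\[
K=\{1+2cw+w^2:|w|=1,\ -1\le c\le1\}.
\]
Taking $w=|p|/p$, we see that
\begin{equation}\label{inK}
\frac{p+\bar p+q}{p}\in K\qquad\text{if }p\ne0,\ q\in\R\text{ and }|q|\le2|p|.
\end{equation}

\begin{lemma}\label{cardioid}
Let $F$ be bounded and holomorphic on a domain $\Omega\subset\C$. Suppose that at all but finitely many points of $\partial\Omega$ every limit value of $F$ lies in $K$. Then $F$ has no zero in $\Omega$, or $F\equiv0$.
\end{lemma}

\begin{proof}
If $1+2cw+w^2=2w(c+\Re w)$ is real and non-zero, then $w=\pm1$ and the value is $2\pm2c>0$. So the compact set $K$ contains no negative number.

We may assume that $F$ is not constant. Then $\partial\Omega$ is not polar, and the maximum principle for bounded functions on $\Omega$ allows finitely many exceptional boundary points, including $\infty$. Suppose that the closure of $F(\Omega)$ contains a negative number, and let $a_0$ be the least one. For $a<a_0$ the function $1/(F-a)$ is bounded, so $|F-a|\ge\dist(a,K)$ on $\Omega$. Letting $a\to a_0$ gives $|F-a_0|\ge\dist(a_0,K)>0$, a contradiction. Hence the open set $F(\Omega)$ contains no negative number, and so it does not contain $0$.
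\end{proof}

\begin{lemma}\label{conj}
Let $D$ be real and $\CC\subset\R$. Suppose that the characteristic roots at $x\in\CC$ are distinct. Then the branch which is dominant just above $x$ is non-real at $x$, and its conjugate branch is dominant just below $x$.
\end{lemma}

\begin{proof}
Take a small disk centered at $x$. One branch $u_1(z)$ is the only dominant root on its upper half, and $\overline{u_1(\bar z)}$ is the only one on its lower half. If $u_1(x)$ were real, these branches would coincide. Then for $j\ne1$ we would have $|u_j/u_1|\le1$ on the disk, with strict inequality off the real axis. The maximum principle would give strict inequality at $x$, contrary to $x\in\CC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $p_k(z)=\sum_ju_j^k$. Differentiating $-\log D=\sum_kp_kt^k/k$ in $z$ gives
\[
(m+r)H_m=p_{m+r}'.
\]
For $r=1$ this is the classical relation with the Faber polynomials; compare \cite{ullman}. By Rolle's theorem it suffices to prove the two statements for $p_k$.

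(a) Off $\CC$ let $u_1$ be the dominant root. The function $F=p_k/u_1^k$ is bounded and holomorphic there. The characteristic roots are distinct for all but finitely many $z$, since $P(t)/t^r$ has finitely many critical values. At a point of $\CC$ where they are distinct, Lemma \ref{conj} shows that each limit value of $F$ has the form \eqref{inK}. Here $p=u_1^k$, and $q$ is the sum of the $k$-th powers of the at most two roots other than $u_1$ and $\bar u_1$. By Lemma \ref{cardioid}, either $p_k\equiv0$ or all its roots lie on $\CC$.

(b) The dominant root $u_1$ in the upper half-plane extends continuously to $\R$ without zeros. At infinity $u_1\sim z$, while the other roots have exact order $|z|^{-1/(n-1)}$. So $\arg u_1$ changes by $\pi$ along $\R$, and the change takes place on the finitely many intervals where $u_1$ is non-real.

On these intervals, $u_1$ and $u_2=\bar u_1$ are the only dominant roots, except at finitely many points. Otherwise, since the conditions are semialgebraic, we would have $u_1u_2=u_iu_j$ on an interval, with $i,j\ge3$ and $u_j=\bar u_i$. Continuing this identity to infinity in the upper half-plane contradicts the orders of growth above. On compact subintervals which avoid the finitely many points,
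\[
p_k=2|u_1|^k\big(\cos(k\arg u_1)+o(1)\big).
\]
Hence $p_k$, which has degree $k$, changes sign at least $k-o(k)$ times.
\end{proof}

From now on $n=3$. Where the characteristic roots are distinct, partial fractions give
\begin{equation}\label{pf}
H_m=w_1+w_2+w_3,\qquad w_j=\frac{u_j^{m+2}}{\prod_{k\ne j}(u_j-u_k)}.
\end{equation}
Off $\CC$, let $u$ be the dominant root and let $q$, $q'$ be the quotients of the other two roots by $u$. Put
\begin{equation}\label{F}
F_m=\frac{H_m}{u^m}(1-q)(1-q')=(1-q)(1-q')\sum_{i+j\le m}q^iq'^j .
\end{equation}
This function is bounded and holomorphic off $\CC$, and it has the same zeros there as $H_m$. It equals $H_m/w_j$ if the roots are distinct and $u=u_j$. Also $F_m\to1$ pointwise as $m\to\infty$. In particular, if $\CC\ne\C$, then $H_m\not\equiv0$ for large $m$.

\begin{lemma}\label{nontrivial}
If $D$ is non-trivial, then $\CC\ne\C$. If in addition $\CC$ has no interior point, then the characteristic roots are distinct for all but finitely many $z$.
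\end{lemma}

\begin{proof}
Suppose that $\CC=\C$. Then on some disk two analytic branches satisfy $u_2=\omega u_1$, with a constant $\omega$ of modulus $1$. If $u^3+Au^2+Bu+C$ is irreducible over $\C(z)$, its Galois group contains the $3$-cycles. Then $u_3=\omega u_2$, and $D$ is trivial. If it is reducible, one of its roots is a polynomial, and it follows that $u_3$ and $Q=u_1u_2$ are polynomials. The other two roots have modulus $|Q|^{1/2}$ everywhere, so $\CC=\C$ gives $|u_3|^2\le|Q|$. Hence $u_3^2$ is a constant multiple of $Q$, and again $D$ is trivial.

If the discriminant vanishes identically, the roots are polynomials $Q,Q,S$, and $|Q|<|S|$ off $\CC$. If $\CC$ has no interior point, then $Q/S$ is bounded and therefore constant, so $D$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curve}]
The set $\CC$ is semialgebraic without interior, so it lies on a real algebraic curve. Thus (b) implies (a).

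Assume (c), and let $z_0\in\CC$ be a point with distinct characteristic roots. After multiplying these by a common factor, which does not change $H_m/w_j$, we may write \eqref{iso} as
\[
u_1=e^{i\theta},\qquad u_2=e^{-i\theta},\qquad-1\le u_3\le1 .
\]
Then $w_2=\bar w_1$ and $w_3$ is real. The triangle inequality and \eqref{iso} give
\[
\Big|\frac{w_3}{w_1}\Big|=|u_3|^{m+2}\,\frac{|u_1-u_2|}{|u_2-u_3|}\le2 .
\]
By \eqref{inK}, both $H_m/w_1$ and $H_m/w_2$ lie in $K$ at $z_0$. If $|u_3|<|u_1|$, these are the only possible limit values of $F_m$ at $z_0$.

If $|u_3|=|u_1|$, then $z_0$ is a root of the polynomial
\[
(u_1^2-u_2u_3)(u_2^2-u_1u_3)(u_3^2-u_1u_2).
\]
This affects only finitely many $z_0$, unless the polynomial is identically zero. In that case we number the branches so that $u_3^2=u_1u_2$ near $z_0$. Then \eqref{iso} holds at $z_0$ with this numbering. Moreover $|u_3|\le\max(|u_1|,|u_2|)$ nearby, so the limit values of $F_m$ are again among $H_m/w_1$ and $H_m/w_2$. Lemma \ref{cardioid}, applied to each component of $\C\setminus\CC$, now gives (b).

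Assume (a), with the curve $X$. Let $z_0\in\CC$ be a point at which the characteristic roots are distinct, the numbers $v_j=u_j'/u_j$ of the dominant roots are distinct, and $X$ is not singular. This excludes only finitely many points. Indeed, if $v_i\equiv v_j$ for two dominant roots, then $|u_i|\equiv|u_j|$ near $z_0$. The quotient of the third root by $u_i$ is constant or an open map, so it has modulus at most $1$ on an open set, and $\CC$ would have interior points.

Let $\rho$ be the modulus of the dominant roots at $z_0$. By \eqref{pf}, along a subsequence of the given $m$,
\[
\rho^{-m-2}H_m(z_0+\zeta/m)\to g(\zeta)=\sum_{u_j\text{ dominant}}c_je^{v_j\zeta},
\qquad|c_j|=\prod_{k\ne j}|u_j-u_k|^{-1}.
\]
The sum has at least two terms, so $g$ has infinitely many zeros by Hadamard's theorem. By Hurwitz's theorem, $z_0\in X$ and these zeros lie on the line through $0$ parallel to the tangent of $X$. Rotating the variable, we assume that they are real. Hadamard's theorem then gives $\overline{g(\bar\zeta)}=e^{i(a+a'\zeta)}g(\zeta)$ with $a$, $a'$ real. So the reflection $v\mapsto\bar v-ia'$ permutes the $v_j$ and preserves the $|c_j|$.

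If the reflection fixed every $v_j$, their real parts would be distinct, and $g$ would have only finitely many real zeros. It therefore exchanges two of them, say $v_1$ and $v_2$. The equality $|c_1|=|c_2|$ gives \eqref{iso}.

It remains to treat the excluded points of $\CC$. A multiple root at a point of $\CC$ is dominant, and then \eqref{iso} holds with $u_1=u_2$. A point with distinct roots is not isolated in $\CC$. Otherwise one branch would be the only dominant root on a punctured disk, and by the maximum principle also at its center. So \eqref{iso} follows there by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
If $\CC\subset\R$, then at a point of $\CC$ with distinct roots Lemma \ref{conj} gives a dominant conjugate pair, and the third root is real. Thus \eqref{iso} holds there, as it does at the points of $\CC$ with a multiple root. By Theorem \ref{curve}, (c) implies (a). Clearly (a) implies (b).

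Consider the subharmonic function $U=\log\max_j|u_j|$. We claim that (c) holds if and only if $U$ is harmonic in the upper half-plane. Necessity is clear. Conversely, by Lemma \ref{nontrivial} and symmetry there is a point $z_1\notin\CC$ in this half-plane. Write $U=\log|u|$, where $u$ is holomorphic and is normalized to agree with the dominant root near $z_1$. Then $u$ is a dominant characteristic root throughout the half-plane. The larger modulus of the quotients of the other two roots by $u$ is subharmonic, is at most $1$, and is less than $1$ at $z_1$. It is therefore less than $1$ everywhere in the half-plane, which proves the claim.

Assume (b). For large $m$ the functions $m^{-1}\log|H_m|$ are harmonic in the upper half-plane and locally uniformly bounded above. By \eqref{F} they converge near $z_1$, so by Harnack's theorem they converge throughout the half-plane to a harmonic function. Their upper limit is $U$, because the series of $1/D$ has radius of convergence $e^{-U}$. Hence (c) holds.

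Finally, let $\mu=\Delta U/2\pi$ be the Riesz measure of $U$. The number $\max_j|u_j|$ lies between two constant multiples of $\max(|A|,|B|^{1/2},|C|^{1/3})$. So $\mu(\C)$ is the right side of \eqref{mass}, and the atoms of $\mu$ on $\R$ give the sum on the left. Apart from finitely many points, each real $x$ has a half-disk above it on which $U=\log|u_j|$ for one branch analytic at $x$. As $U(\bar z)=U(z)$, the density of $\mu$ on $\R$ is $\pi^{-1}$ times the upward derivative of $U$. By the Cauchy--Riemann equations, this derivative is the maximum of $-(\arg u_j)'(x)$ over the dominant roots. It equals $|\theta'(x)|$ on $I$ and $0$ elsewhere. Thus the left side of \eqref{mass} is $\mu(\R)$. This proves the inequality. Equality holds exactly when $U$ is harmonic off $\R$, so (c) and (d) are equivalent.
\end{proof}

\end{document}
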